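\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tmr}{\operatorname{tmr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}

\title{Tournaments in which every vertex costs two inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
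\noindent To \emph{invert} a set of vertices in an oriented graph $D$ is to reverse all the edges inside it, and $\inv(D)$ is the least number of inversions which make $D$ acyclic. Deleting a vertex lowers $\inv(D)$ by at most $2$, and Alon, Powierski, Savery, Scott, and Wilmer conjectured that there is always a vertex whose deletion lowers it by at most $1$. We disprove this, even for tournaments. In fact, we find arbitrarily large tournaments whose vertex set splits into a bounded number of parts such that deleting any subset $S$ of any part lowers the inversion number by exactly $2\abs{S}$. It follows that the inversion numbers of the subtournaments of a tournament need not form an interval, and that, for infinitely many $k$, excluding the $(k+1)$-inversion-critical tournaments does not force the inversion number to be at most $k$. The proof rests on a reformulation of tournament inversion in terms of binary self-dual codes.
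\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs below are oriented graphs. We \emph{invert} a set $X\subseteq V(D)$ by reversing every edge of $D$ which lies inside $X$. A \emph{decycling family} is a list of sets whose successive inversion leaves $D$ acyclic, and the \emph{inversion number} $\inv(D)$ is the least length of such a list. We call $D$ \emph{$k$-invertible} when $\inv(D)\leq k$.

This parameter was studied by Belkhechine, Bouaziz, Boudabbous, and Pouzet~\cite{BBBP} and by Bang-Jensen, da Silva, and Havet~\cite{BdSH}. Many of their questions were answered by Alon, Powierski, Savery, Scott, and Wilmer~\cite{APSSW} and by Aubian et al.~\cite{Aubian}. The paper~\cite{APSSW} closes with a list of further problems, and there has since been progress on those concerning dijoins~\cite{BC,BG,BJMO,WYL,Williams}, the tournament with a reversed Hamilton path~\cite{Mao}, and the random inversion walk~\cite{Ai}. Here we settle the final conjecture on that list.

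\subsection{Deleting a vertex}

Let $v$ be a vertex of $D$ with out-neighbourhood $X$. Inverting both $X\cup\{v\}$ and $X$ makes $v$ a sink and has no effect on $D-\{v\}$. Consequently, for every $S\subseteq V(D)$,
\begin{equation}\label{eq:lipschitz}
\inv(D)-2\abs{S}\leq \inv(D-S)\leq \inv(D).
\end{equation}
It was shown in~\cite{APSSW} that the first inequality can be tight for an arbitrarily large set $S$. In that construction $S$ is a tiny set of special vertices attached to a huge transitive tournament, and the authors conjectured that it is impossible for all vertices to be special in this way.

\begin{conjecture}[\cite{APSSW}]\label{conj:main}
Every non-empty digraph $D$ has a vertex $v$ with $\inv(D-\{v\})\geq\inv(D)-1$.
\end{conjecture}

The conjecture is true on average: an $n$-vertex digraph has inversion number less than $n$, so if we delete its vertices one at a time, then the mean drop is less than $1$. Nevertheless it is false. Our main result shows that the whole vertex set can be covered by a bounded number of sets, each of linear size, for which the first inequality in~\eqref{eq:lipschitz} is tight.

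\begin{theorem}\label{thm:main}
For every sufficiently large even $c$ there is a tournament $T$ whose vertex set can be partitioned into $347$ parts of size $c$ such that
\[\inv(T-S)=\inv(T)-2\abs{S}\]
whenever $S$ is contained in one of the parts. In particular, $\inv(T-\{v\})=\inv(T)-2$ for every $v\in V(T)$.
\end{theorem}

We have not tried to optimise the number $347$, which is simply a large enough prime with $2$ as a primitive root. The proof is probabilistic and does not give an explicit tournament.

\subsection{Critical tournaments}

A tournament is \emph{$k$-inversion-critical} if it has inversion number $k$ and all of its proper subtournaments have smaller inversion number. The set $\mathcal{IC}_k$ of such tournaments is finite for each $k$~\cite{BBBP}. By~\eqref{eq:lipschitz}, the $k$-invertible tournaments are exactly those with no subtournament in $\mathcal{IC}_{k+1}\cup\mathcal{IC}_{k+2}$ (see~\cite{APSSW}). Conjecture~\ref{conj:main} would imply that the subtournaments of any $T$ take every inversion number from $0$ to $\inv(T)$, and hence that $\mathcal{IC}_{k+2}$ is redundant in this description. Both consequences fail.

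\begin{corollary}\label{cor:gap}
For infinitely many $k$ there is a tournament with inversion number $k+2$ which has no subtournament with inversion number $k+1$. Such a tournament is not $k$-invertible but contains no member of $\mathcal{IC}_{k+1}$.
\end{corollary}

Indeed, the tournament $T$ in Theorem~\ref{thm:main} has $\inv(T)\geq 2c$, and each of its proper subtournaments lies in some $T-\{v\}$.

\subsection{Tournaments and self-dual codes}\label{subsec:codes}

Following Behague, Johnston, Morrison, and Ogden~\cite{BJMO}, call a symmetric matrix $N$ over $\F_2$ a \emph{decycling matrix} for a tournament $T$ if reversing the edges $uv$ with $N_{uv}=1$ makes $T$ transitive, and let $\tmr(T)$ be the least rank of a decycling matrix. They showed that $\tmr(T)\leq\inv(T)\leq\tmr(T)+1$.

Our starting point is a geometric description of $\tmr(T)$. For a set $V$ of size $n$, let
\[E=\{v^-,v^+\colon v\in V\}\cup\{s,t\},\qquad P=\big\{\{v^-,v^+\}\colon v\in V\big\}\cup\big\{\{s,t\}\big\}.\]
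A \emph{matching} will always mean a partition of $E$ into $n+1$ pairs, so $P$ is a matching. A matching $M$ is \emph{Hamiltonian} if the multigraph $M\cup P$ is connected. We write $\code{M}$ for the space of vectors in $\F_2^E$ which are constant on each pair of $M$. Recall that a subspace $C$ of $\F_2^E$ is a \emph{self-dual code} if $C=C^\perp$.

\begin{theorem}\label{thm:code}
For every tournament $T$ on $V$ there is a self-dual code $C\subseteq\F_2^E$ such that
\[\tmr(T)=n+1-\max_M\,\dim(C\cap\code{M}),\]
where the maximum is taken over all Hamiltonian matchings $M$.
\end{theorem}

The link between binary nullity and the cycle structure of permutations goes back to Cohn and Lempel~\cite{CL}, and our codes are close relatives of Bouchet's isotropic systems~\cite{Bouchet}.

The benefit of this description is that it lets us use matchings which are not Hamiltonian. If $M\cup P$ has several components, then we can join them up at a cost of at most one dimension per join. If $M$ contains the pair $\{v^-,v^+\}$, then this pair is a component by itself, and it no longer has to be joined to anything once $v$ is deleted. Deleting $v$ therefore saves both a vertex and a join, which accounts for a drop of $2$. We will build a code with $347$ equally good matchings, which between them contain every pair $\{v^-,v^+\}$. The main work lies in showing that no other matching does better.

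We should say that these ideas do not advance what is arguably the main open problem in~\cite{APSSW}, namely to find the order of $n-\inv(n)$, where $\inv(n)$ is the largest inversion number of an $n$-vertex tournament. We were unable to determine this, and return to it in Section~\ref{sec:conclusion}.

\subsection{Outline of the paper}

Section~\ref{sec:prelims} collects some notation and linear algebra, and Section~\ref{sec:codes} contains the proof of Theorem~\ref{thm:code}. In Section~\ref{sec:construction} we describe the construction and deduce Theorem~\ref{thm:main} from two statements. The first bounds the dimension achieved by a Hamiltonian matching and is proved in Section~\ref{sec:hamiltonian}. The second supplies the code used in the construction and is proved in Section~\ref{sec:random}. We finish with some open problems in Section~\ref{sec:conclusion}.

\section{Notation and preliminaries}\label{sec:prelims}

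Linear algebra is over $\F_2$ unless another field is named. We write $x\cdot y$ for the dot product, $\one$ for the all-ones vector, $\one_X$ for the indicator vector of a set $X$, and $J$ for the all-ones matrix. For subspaces $Y$ and $Z$ of the same coordinate space, computing the rank of the dot product on $Y\times Z$ in two ways gives
\begin{equation}\label{eq:pairing}
\dim Y-\dim(Y\cap Z^\perp)=\dim Z-\dim(Z\cap Y^\perp).
\end{equation}
For any matching $M$, the space $\code{M}$ is a self-dual code. If $M'$ is another matching, then $\code{M}\cap\code{M'}$ consists of the vectors which are constant on every component of $M\cup M'$, so its dimension is the number of these components.

We need the relationship between inversions and decycling matrices from~\cite{BJMO} in the following form.

\begin{lemma}\label{lem:tmr}
Every tournament $T$ has $\tmr(T)\leq\inv(T)$. If $N$ is a decycling matrix for $T$ with a non-zero diagonal entry, then $\inv(T)\leq\rk(N)$.
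\end{lemma}

\begin{proof}
The sets $X_1,\dots,X_k$ form a decycling family exactly when $\sum_i\one_{X_i}\one_{X_i}^{\top}$ is a decycling matrix, and this matrix has rank at most $k$. The second statement now follows from Lempel's theorem~\cite{Lempel} that a symmetric matrix over $\F_2$ of rank $k$ with a non-zero diagonal entry is a sum of $k$ matrices of the form $xx^\top$.
\end{proof}

The next lemma compares the intersections of one self-dual code with two others.

\begin{lemma}\label{lem:three}
If $B,B',C\subseteq\F_2^E$ are self-dual codes, then
\[\dim(C\cap B)+\dim(C\cap B')\leq n+1-\dim(B\cap B')+2\dim(C\cap B\cap B').\]
\end{lemma}

\begin{proof}
Put $z=\dim(C\cap B\cap B')$. The space $(C\cap B)+(C\cap B')$ has dimension $\dim(C\cap B)+\dim(C\cap B')-z$. It is orthogonal to $C+(B\cap B')$, which has dimension $n+1+\dim(B\cap B')-z$. These two dimensions sum to at most $\abs{E}=2(n+1)$.
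\end{proof}

\section{The code of a tournament}\label{sec:codes}

We say that $A\in\F_2^{V\times V}$ \emph{represents} a tournament $T$ on $V$ if, for distinct $u$ and $v$, we have $A_{uv}=1$ exactly when the edge between them points from $v$ to $u$. The diagonal of $A$ is unrestricted. Thus the matrices which represent tournaments are precisely the solutions of
\begin{equation}\label{eq:tournament}
A+A^\top=J+I.
\end{equation}
Given such an $A$ and a vector $w\in\F_2^V$, define $\widehat{w}\in\F_2^E$ by
\[\widehat{w}(v^-)=(Aw)_v,\qquad \widehat{w}(v^+)=(Aw)_v+w_v,\qquad \widehat{w}(s)=0,\qquad \widehat{w}(t)=\one\cdot w.\]
Let $C_A$ be the span of $\one$ and all the vectors $\widehat{w}$. The map $w\mapsto\widehat{w}$ is linear and injective, so $\dim C_A=n+1$, and the vectors $\widehat{w}$ are exactly the members of $C_A$ which vanish at $s$.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
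Let $A$ represent $T$ and take $C=C_A$. Each $\widehat{w}$ has even weight, as does $\one$. By~\eqref{eq:tournament},
\[\widehat{w}\cdot\widehat{w'}=w'\cdot Aw+w\cdot Aw'+w\cdot w'+(\one\cdot w)(\one\cdot w')=0\]
for all $w,w'\in\F_2^V$. Hence $C\subseteq C^\perp$, and counting dimensions shows that $C$ is self-dual.

For an ordering $v_1,\dots,v_n$ of $V$, let $L$ be the matrix whose $(v_i,v_j)$ entry is $1$ exactly when $j<i$. The decycling matrices which turn $T$ into the transitive tournament with this ordering are the matrices $N=A+L+\Delta$ with $\Delta$ diagonal.

Given the ordering and $\Delta$, define the \emph{entrance} of a vertex $v$ to be $v^-$ if $\Delta_{vv}=0$ and $v^+$ otherwise, and call the other one of $v^-,v^+$ its \emph{exit}. Let $M$ pair $s$ with the entrance of $v_1$, the exit of each $v_i$ with the entrance of $v_{i+1}$, and the exit of $v_n$ with $t$. This matching is Hamiltonian. Conversely, walking around $M\cup P$ from $s$ shows that every Hamiltonian matching arises in this way.

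The value of $\widehat{w}$ at the entrance of $v$ is $((A+\Delta)w)_v$, and its value at the exit is obtained by adding $w_v$. So $\widehat{w}\in\code{M}$ if and only if $((A+\Delta)w)_{v_i}=\sum_{j<i}w_{v_j}$ for all $i$, that is, if and only if $Nw=0$. Since $\one\in\code{M}$, we get $\dim(C\cap\code{M})=n+1-\rk(N)$, and the theorem follows.
\end{proof}

\section{The construction}\label{sec:construction}

From now on $p=347$. Since $p=2\cdot173+1$ with $173$ prime, and $p\equiv3\pmod 8$, the number $2$ is a primitive root modulo $p$. Let $c$ be a large even integer, and put
\[V=\Z_p\times[c],\qquad n=pc.\]
We call the sets $\Z_p\times\{i\}$ the \emph{fibres}. The parts in Theorem~\ref{thm:main} will be the sets $V_a=\{a\}\times[c]$ for $a\in\Z_p$. Define permutations of $V$ by
\[\tau(z,i)=(z+1,i),\qquad \pi_a(z,i)=(2z-a,i)\quad\text{for }a\in\Z_p.\]
On each fibre, $\pi_a$ has one fixed point and one cycle of length $p-1$. So it has $2c$ cycles in total, and its set of fixed points is $V_a$. Let
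\[M_a=\big\{\{v^+,\pi_a(v)^-\}\colon v\in V\big\}\cup\big\{\{s,t\}\big\}.\]
The multigraph $M_a\cup P$ has $2c+1$ components, one for each cycle of $\pi_a$ and one on $\{s,t\}$. We say that a matching $M$ is \emph{close to} $M_a$ if $\abs{M_a\setminus M}\leq n/10$.

We next recall the standard description of binary codes with an automorphism of prime order (see~\cite{Huffman}). Let $\zeta$ be a primitive $p$th root of unity over $\F_2$. Then $K=\F_2(\zeta)$ has degree $p-1$, so $\abs{K}=q^2$ where $q=2^{173}$, and $\zeta^q=\zeta^{-1}$. Let $U\subseteq\F_2^V$ be the space of vectors with even weight on every fibre, and write $u=\dim U=n-c$. We identify $U$ with $K^c$ by the bijection
\[y\mapsto\Big(\sum_{z\in\Z_p}y(z,i)\,\zeta^z\Big)_{i\in[c]}.\]
A permutation $\pi$ of coordinates acts on vectors by $y\mapsto y\circ\pi^{-1}$. On $K^c$, the permutation $\tau$ acts as multiplication by $\zeta$, and $\pi_0$ acts as the map $\phi$ which squares each coordinate. More generally, $\pi_a$ acts as $\zeta^{-a}\phi$. Note that $\phi$ preserves the dot product and takes $K$-subspaces to $K$-subspaces.

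For $x,y\in U$ we write $(x,y)$ for the vector in $\F_2^E$ with value $x_v$ at $v^-$, value $y_v$ at $v^+$, and value $0$ at $s$ and $t$. Thus
\begin{equation}\label{eq:planted}
(x,y)\in\code{M_a}\quad\text{if and only if}\quad x=\zeta^{-a}\phi(y).
\end{equation}
Finally, put $\nu=(p-1)(c/2-2)$. The following lemma, proved in Section~\ref{sec:random}, contains all the randomness that we need.

\begin{lemma}\label{lem:random}
If $c$ is large enough, then there is a $K$-subspace $H$ of $U$, of dimension $\nu$ over $\F_2$, with the following properties.
\begin{enumerate}[nolistsep,label=\textnormal{(\roman*)}]
\item Any two vectors in $H$ have dot product $0$, and $H\cap\phi(H)=\{0\}$.
\item Every vector in $\F_2^V$ which has weight at most $n/10$ and is orthogonal to $H$ is constant on each fibre.
\item Let $W=\{(x,y)\colon x\in\phi(H),\,y\in H\}$. If a matching $M$ is not close to any $M_a$, then $\dim(W\cap\code{M})\leq\nu-6c$.
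\end{enumerate}
\end{lemma}

Fix such an $H$. We now find a tournament whose code contains $W$.

\begin{lemma}\label{lem:matrix}
There is a matrix $A$ which satisfies~\eqref{eq:tournament}, commutes with $\tau$, and has $A(x+y)=x$ for all $x\in\phi(H)$ and $y\in H$.
\end{lemma}

\begin{proof}
Let $A_0$ be any solution of~\eqref{eq:tournament}. On $H_0=\phi(H)\oplus H$ define a linear map by $\lambda(x+y)=x+A_0(x+y)$. Take $w=x+y$ and $w'=x'+y'$ in $H_0$. These vectors have even weight, and $x\cdot x'=y\cdot y'=0$ by~(i), so
\[w'\cdot\lambda(w)+w\cdot\lambda(w')=w'\cdot x+w\cdot x'+w\cdot w'=0.\]
Choose a complement $X$ of $H_0$ in $\F_2^V$. For $w,w'\in H_0$ and $z,z'\in X$, the formula
\[\beta(w+z,w'+z')=(w'+z')\cdot\lambda(w)+z\cdot\lambda(w')\]
therefore defines a symmetric bilinear form, and its matrix $A_1$ has $A_1w=\lambda(w)$ for all $w\in H_0$. Now $A_0+A_1$ has all the required properties, except that it may not commute with $\tau$. Since $H$ and $\phi(H)$ are $\tau$-invariant and $p$ is odd, we can take $A=\sum_{a\in\Z_p}\tau^a(A_0+A_1)\tau^{-a}$.
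\end{proof}

Let $T$ be the tournament represented by $A$, and let $C=C_A$. For $x\in\phi(H)$ and $y\in H$ we have $(x,y)=\widehat{x+y}$, so $W\subseteq C$. The permutation $v^\pm\mapsto\tau(v)^\pm$ of $E$ preserves $C$, because $A$ commutes with $\tau$, and it takes $M_a$ to $M_{a+1}$. Hence
\[\kappa=\dim(C\cap\code{M_a})\]
does not depend on $a$. By~\eqref{eq:planted} we have $\kappa\geq\nu$. Joining up the components of $M_a\cup P$ costs at most $2c$ dimensions, and the heart of the proof is that nothing does better than this.

\begin{prop}\label{prop:hamiltonian}
Every Hamiltonian matching $M$ has $\dim(C\cap\code{M})\leq\kappa-2c$.
\end{prop}

We deduce the main theorem now, and prove the proposition in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=n+1-\kappa+2c$. The proof of Theorem~\ref{thm:code} applies to $C=C_A$, so Lemma~\ref{lem:tmr} and Proposition~\ref{prop:hamiltonian} give $\inv(T)\geq k$. We will show that $\inv(T-S)\leq k-2\abs{S}$ for every $a$ and every $S\subseteq V_a$. The case $S=\emptyset$ then gives $\inv(T)=k$, and~\eqref{eq:lipschitz} gives equality in general.

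Let $Q_1,\dots,Q_\ell$ be the cycles of $\pi_a$ in $V\setminus S$, so that $\ell=2c-\abs{S}$, and pick $z_j\in Q_j$ for each $j$. Order $V\setminus S$ by listing $Q_1,\dots,Q_\ell$ in turn, with $Q_j$ written as $z_j,\pi_a(z_j),\pi_a^2(z_j),\dots$. Let $L$ be the matrix of this ordering, as in Section~\ref{sec:codes}, and let $A'$ be the principal submatrix of $A$ on $V\setminus S$. Then $N=A'+L$ is a decycling matrix for $T-S$.

The vectors in $C\cap\code{M_a}$ which vanish at $s$ and at each $z_j^-$ form a space of dimension at least $\kappa-1-\ell$. Each of them has the form $\widehat{w}$. Writing $x=Aw$, we have $x_{z_j}=0$ for all $j$, and
\[x_{\pi_a(v)}=x_v+w_v\quad\text{for all }v\in V.\]
It follows that $w$ sums to zero on each cycle of $\pi_a$, and in particular vanishes on $S$. It also follows that, for $v\notin S$, the entry $x_v$ is the sum of $w$ over the vertices which precede $v$ in our ordering. Thus the restriction of $w$ to $V\setminus S$ determines $w$ and lies in the kernel of $N$. Hence
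\[\rk(N)\leq n-\abs{S}-(\kappa-1-\ell)=k-2\abs{S}.\]
The matrix $N'=N+\one_{Q_1}\one_{Q_1}^\top$ is also a decycling matrix for $T-S$, corresponding to the ordering in which $Q_1$ is reversed. It annihilates the same vectors $w$, so it obeys the same rank bound. At least one of $N$ and $N'$ has a non-zero diagonal entry, and Lemma~\ref{lem:tmr} now gives $\inv(T-S)\leq k-2\abs{S}$.
\end{proof}

\section{Hamiltonian matchings}\label{sec:hamiltonian}

In this section we prove Proposition~\ref{prop:hamiltonian}. Matchings far from all the $M_a$ are ruled out by Lemma~\ref{lem:random}(iii) with room to spare. For a matching close to some $M_a$ there is no room, since many such matchings meet the bound exactly. Such a matching could only beat the bound if the changes made to $M_a$ imposed linearly dependent conditions on the code. We will see that a dependency has to involve entire fibres, and that this wastes more dimensions than it saves.

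\begin{proof}[Proof of Proposition~\ref{prop:hamiltonian}]
The codimension of $W$ in $C$ is $n+1-2\nu=c+1+4(p-1)$. So if $M$ is not close to any $M_a$, then for large $c$ Lemma~\ref{lem:random}(iii) gives
\[\dim(C\cap\code{M})\leq\nu-5c+1+4(p-1)\leq\kappa-2c.\]

Suppose then that $M$ is close to $M_a$. We regard each vector in $\code{M_a}$ as a function on the $n+1$ pairs of $M_a$. For the rest of the proof, the symbol $\perp$ refers to the dot product on this space $\F_2^{M_a}$. We label the pair $\{v^+,\pi_a(v)^-\}$ by $v$.

Let $Y\subseteq\F_2^{M_a}$ be the space of vectors which have even weight on each component of $M\cup M_a$. Then $Y^\perp=\code{M}\cap\code{M_a}$. Every member of $Y$ has even weight and is supported on $M_a\setminus M$. Put
\[C_a=C\cap\code{M_a},\qquad Y_0=Y\cap C_a^\perp,\qquad r=\dim Y,\qquad d=\dim Y_0.\]
By~\eqref{eq:pairing}, the space $C\cap\code{M}\cap\code{M_a}=C_a\cap Y^\perp$ has dimension $\kappa-r+d$. Applying Lemma~\ref{lem:three} with $B=\code{M}$ and $B'=\code{M_a}$ gives
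\begin{equation}\label{eq:near}
\dim(C\cap\code{M})\leq\kappa-r+2d.
\end{equation}

Next let $\Omega=\code{M_a}\cap\code{P}$, which is spanned by the indicator vectors of the $2c+1$ components of $M_a\cup P$. As $M$ is Hamiltonian, $\Omega\cap Y^\perp$ is spanned by $\one$. So~\eqref{eq:pairing} gives
\begin{equation}\label{eq:waste}
\dim(Y\cap\Omega^\perp)=r-2c.
\end{equation}
In view of~\eqref{eq:near} and~\eqref{eq:waste}, the following claim completes the proof.

\begin{claim}
We have $\dim(Y\cap\Omega^\perp)\geq 2d$.
\end{claim}

\begin{proof}
For each $y\in H$, the vector $(\zeta^{-a}\phi(y),y)$ lies in $C_a$. It takes the value $y_v$ on the pair labelled $v$ and the value $0$ on $\{s,t\}$. Thus the restriction to the labelled pairs of any member of $Y_0$ is orthogonal to $H$. This restriction has weight at most $n/10$, so it is constant on each fibre by Lemma~\ref{lem:random}(ii). Since a member of $Y_0$ has even weight, it is determined by this restriction. Therefore $d\leq b$, where $b$ is the number of fibres on which some member of $Y_0$ is non-zero.

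Let $F\subseteq M_a$ consist of $\{s,t\}$ and the $pb$ pairs labelled by vertices in these fibres, and let $Y_F$ be the space of members of $Y$ supported on $F$. Each labelled pair $e\in F$ lies in the support of some member of $Y_0$. That member is supported on $F$ and has even weight on the component of $M\cup M_a$ containing $e$, so this component contains a second pair from $F$. A component containing $j\geq2$ pairs from $F$ contributes $j-1\geq j/2$ to $\dim Y_F$. Hence $\dim Y_F\geq pb/2$.

Now $F$ meets only $2b+1$ components of $M_a\cup P$, and every member of $Y_F$ has even weight. So orthogonality to $\Omega$ imposes at most $2b$ linear conditions on $Y_F$, and
\[\dim(Y\cap\Omega^\perp)\geq pb/2-2b\geq 2b\geq 2d.\qedhere\]
\end{proof}

The proposition follows.
\end{proof}

\section{A random code}\label{sec:random}

It remains to prove Lemma~\ref{lem:random}. As in the lower bounds on $\inv(n)$ in~\cite{APSSW,Aubian}, we will take a union bound over all possible solutions. The additional difficulty is that our code is symmetric, so that some matchings really do meet it in a large subspace. We begin with a deterministic lemma which identifies these matchings. For $\alpha\in K\cup\{\infty\}$, define subspaces of $\F_2^E$, each of dimension $u$, by
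\[U_\alpha=\{(\phi(\alpha g),g)\colon g\in U\}\quad\text{for }\alpha\in K,\qquad U_\infty=\{(\phi(f),0)\colon f\in U\}.\]

\begin{lemma}\label{lem:symmetry}
If $M$ is not close to any $M_a$, then $\dim(U_\alpha\cap\code{M})\leq u-8c$ for all $\alpha\in K\cup\{\infty\}$.
\end{lemma}

\begin{proof}
For $i\in[c]$, consider the permutation of $E$ which sends $(z,i)^+$ to $(z+1,i)^+$ and $(z,i)^-$ to $(z+2,i)^-$ for all $z$, and fixes everything else. It acts on $(\phi(f),g)$ by multiplying the $i$th coordinates of $f$ and $g$ by $\zeta$. Let $\Gamma$ be the group generated by these permutations and the permutations of $E$ induced by relabelling $[c]$. Then $\Gamma$ preserves each $U_\alpha$.

Consider the orbits of $\Gamma$ on the two-element subsets of $E$. One orbit consists of $\{s,t\}$ alone. The sets $M_a\setminus\{\{s,t\}\}$ are orbits of size $n$, and by assumption $M$ contains at most a proportion $0.9+1/n$ of each of them. Every other orbit is either a star with $n$ edges centred at $s$ or $t$, or a graph which is regular of degree at least $2$ on the points that it covers. The matching $M$ contains at most half of such an orbit. So, for a uniformly random $\gamma\in\Gamma$,
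\[\mathbb{E}\,\abs{M\cap\gamma M}=\sum_{\text{orbits }O}\frac{\abs{M\cap O}^2}{\abs{O}}\leq 1+(0.9+1/n)(n+1)\leq0.9n+3.\]
Fix $\gamma$ with $\abs{M\cap\gamma M}\leq0.9n+3$. Each component of $M\cup\gamma M$ is either a common pair or contains at least two pairs of $M$, so
\[\dim(\code{M}\cap\code{\gamma M})\leq\tfrac12\big(n+1+\abs{M\cap\gamma M}\big)\leq0.95n+2.\]
The subspaces $U_\alpha\cap\code{M}$ and $U_\alpha\cap\code{\gamma M}$ of $U_\alpha$ have the same dimension. Hence
\[2\dim(U_\alpha\cap\code{M})\leq u+0.95n+2=2u-16.35c+2,\]
which suffices for large $c$.
\end{proof}

Equip $U=K^c$ with the Hermitian form $h(f,g)=\sum_if_ig_i^q$. The trace of $\zeta^z$ from $K$ to $\F_2$ is $0$ for $z=0$ and $1$ for all other $z\in\Z_p$, from which it follows that
\[f\cdot g=\Tr h(f,g)\quad\text{for all }f,g\in U.\]
In particular, a vector in $U$ is orthogonal to a $K$-subspace under the dot product if and only if it is orthogonal to it under $h$. A $K$-subspace is \emph{totally isotropic} if $h$ vanishes on it.

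We use two standard facts about a non-degenerate Hermitian space of even dimension $e\geq2$ over $K$ (see~\cite{Taylor}). First, it has
\[(q^e-1)(q^{e-1}+1)\geq q^{2e-1}\]
non-zero vectors $f$ with $h(f,f)=0$, and $(q^e-1)q^{e-1}\geq q^{2e-1}/2$ vectors with any given non-zero value of $h(f,f)$ in $\F_q$. Second, by Witt's theorem, every isometry between two of its subspaces extends to an isometry of the whole space.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Choose $H$ uniformly at random from the totally isotropic $K$-subspaces of $U$ with $K$-dimension $c/2-2$. Then $\abs{U}=2^u=q^{2c}$ and $\abs{H}=2^\nu=q^{c-4}$, and any two vectors in $H$ have dot product $0$.

\begin{claim}\label{claim:prob}
If $j\leq c/2$ and $f_1,\dots,f_j\in U$ are $K$-linearly independent, then
\[\mathbb{P}(f_1,\dots,f_j\in H)\leq q^{j^2-j(c+4)}.\]
\end{claim}

\begin{proof}
The probability is zero unless the vectors span a totally isotropic subspace. We count the independent $j$-tuples with this property by choosing their entries in turn. If the first $i$ entries span $X$, then the next can be any vector of $X^\perp$ whose image $f$ in the non-degenerate space $X^\perp/X$ is non-zero and has $h(f,f)=0$. This gives at least $q^{2i}q^{2(c-2i)-1}$ choices, so there are at least $q^{2cj-j^2}$ tuples in total. By Witt's theorem they are all equally likely to lie in $H$, and $H$ contains at most $q^{j(c-4)}$ of them.
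\end{proof}

We now consider the three properties in turn.

\medskip
\noindent\emph{Property (i).} If $H\cap\phi(H)\neq\{0\}$, then $g,\phi(g)\in H$ for some $g\neq0$. By Claim~\ref{claim:prob}, the probability that this happens with $g$ and $\phi(g)$ independent over $K$ is at most $q^{2c}q^{4-2(c+4)}=q^{-4}$. If instead $\phi(g)=\mu g$ for some $\mu\in K$, then every coordinate of $g$ is $0$ or $\mu$. There are at most $q^22^c$ such vectors, and each non-zero one lies in $H$ with probability at most $q^{-c-3}$. So~(i) fails with probability at most $q^{-4}+o(1)$ as $c\to\infty$.

\medskip
\noindent\emph{Property (ii).} As $p$ is odd, each $w\in\F_2^V$ can be written as $w_0+w_1$, with $w_0\in U$ and $w_1$ constant on each fibre. Since $w_1$ is orthogonal to $U$, the vector $w$ is orthogonal to $H$ only if $w_0$ is. Suppose that $w_0\neq0$. The orbit of $w_0$ under the isometries of $h$ has size at least $q^{2c-1}/2$, and exactly $q^{c+4}$ vectors in $U$ are orthogonal to $H$. So $w_0$ is orthogonal to $H$ with probability at most $2q^{5-c}=O(2^{-173c})$. The binary entropy of $1/10$ is less than $0.47$, so there are at most $2^{0.47n}\leq2^{164c}$ vectors of weight at most $n/10$. Hence~(ii) fails with probability $o(1)$.

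\medskip
\noindent\emph{Property (iii).} Let $m=\lceil\sqrt{c}\,\rceil$. For a matching $M$ which is not close to any $M_a$, put
\[R=\{[f,g]\in U\times U\colon(\phi(f),g)\in\code{M}\},\]
where we use square brackets for elements of $U\times U$. This is an $\F_2$-subspace of dimension at most $n+1$, and our aim is to show that $R'=R\cap(H\times H)$ has dimension at most $\nu-6c$. Also put
\[R_\alpha=\{g\in U\colon[\alpha g,g]\in R\}\quad\text{for }\alpha\in K,\qquad R_\infty=\{f\in U\colon[f,0]\in R\}.\]
By Lemma~\ref{lem:symmetry}, each of these spaces has dimension at most $u-8c$.

Let $X_M$ count the $m$-tuples of elements $[f_i,g_i]$ of $R'$ for which the $2m$ vectors $f_i,g_i$ are $K$-linearly independent. Let $X_{M,\alpha}$ count the $K$-linearly independent $m$-tuples of vectors in $R_\alpha\cap H$. By Claim~\ref{claim:prob},
\begin{align*}
\mathbb{E}X_M&\leq2^{m(n+1)}q^{4m^2-2m(c+4)}\leq2^{mc}q^{4m^2},\\
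\mathbb{E}X_{M,\alpha}&\leq2^{m(u-8c)}q^{m^2-m(c+4)}=2^{m(\nu-8c)}q^{m^2}.
\end{align*}
There are $2^{O(c\log c)}$ choices for $M$ and $\alpha$, while $2^{-mc}q^{4m^2}\leq2^{-c^{3/2}+O(c)}$. So Markov's inequality and a union bound show that, with probability $1-o(1)$,
\begin{equation}\label{eq:counts}
X_M\leq2^{2mc}\quad\text{and}\quad X_{M,\alpha}\leq2^{m(\nu-7c)}
\end{equation}
for all such $M$ and all $\alpha$. We will deduce~(iii) from~\eqref{eq:counts}.

The $K$-span of fewer than $m$ vectors has size less than $\abs{K}^m$. Choosing the entries of a tuple one at a time, we see from the second inequality in~\eqref{eq:counts} that
\begin{equation}\label{eq:line}
\abs{R_\alpha\cap H}\leq2^{\nu-7c}+\abs{K}^m\leq2^{\nu-7c+1}.
\end{equation}
Similarly, there must be a $K$-subspace $Z$ of $U$, of $K$-dimension less than $2m$, such that fewer than $2^{3c}$ elements $[f,g]\in R'$ have $f$ and $g$ independent over $K$ modulo $Z$. Otherwise we could choose $m$ elements in turn, each independent modulo the $K$-span of the earlier vectors, and obtain $X_M\geq2^{3mc}$.

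Every other element $[f,g]$ of $R'$ satisfies either $g\in Z$, or $f-\alpha g\in Z$ for some $\alpha\in K$. For fixed $\alpha\in K$, the $\F_2$-linear map $[f,g]\mapsto f-\alpha g$ on $R'$ has a kernel of size $\abs{R_\alpha\cap H}$. So at most $\abs{Z}\abs{R_\alpha\cap H}$ elements of $R'$ have $f-\alpha g\in Z$. In the same way, at most $\abs{Z}\abs{R_\infty\cap H}$ elements have $g\in Z$. By~\eqref{eq:line}, and since $\nu=173c-692$ and $m=O(\sqrt{c})$, for large $c$ we have
\[\abs{R'}\leq2^{3c}+(\abs{K}+1)\abs{K}^{2m}\,2^{\nu-7c+1}\leq2^{\nu-6c}.\]
This is~(iii).

\medskip
The three failure probabilities sum to at most $q^{-4}+o(1)$, so a suitable $H$ exists for all large even $c$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that every vertex of a tournament can be responsible for two inversions, and hence that both $\mathcal{IC}_{k+1}$ and $\mathcal{IC}_{k+2}$ are needed to characterise the $k$-invertible tournaments for infinitely many $k$. We end with some problems suggested by the proof.

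\subsection{Deleting several vertices}

Theorem~\ref{thm:main} says nothing about a set which meets two different parts. This limitation is built into the method, since two vertices in the same fibre are never fixed by the same $\pi_a$. We expect that it can be removed for sets of bounded size.

\begin{conjecture}
For every $j\in\mathbb{N}$ there is a tournament $T$ with more than $j$ vertices such that $\inv(T-S)=\inv(T)-2\abs{S}$ for all $S\subseteq V(T)$ with $\abs{S}\leq j$.
\end{conjecture}

Our examples are also very large, and it would be good to know where Conjecture~\ref{conj:main} first fails.

\begin{question}
What is the least $k$ for which some tournament, or some oriented graph, has inversion number $k$ while all of its vertex-deleted subgraphs have inversion number $k-2$?
\end{question}

\subsection{The extremal problem}

It was proved in~\cite{APSSW} that, for large $n$,
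\[\log_2(n+1)\leq n-\inv(n)\leq\sqrt{2n\log_2n},\]
and similar bounds appear in~\cite{Aubian}. By Theorem~\ref{thm:code}, this problem asks how large a subcode of a self-dual code can be made constant on the pairs of a Hamiltonian matching. If the upper bound has the correct order, then one would expect the following question, which no longer mentions tournaments, to have a positive answer.

\begin{question}
Does every binary self-dual code of length $2n$ have a subcode of dimension $\Omega(\sqrt{n\log n})$ whose coordinates can be partitioned into identical pairs?
\end{question}

\end{document}
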